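\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\divv}{div}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\heading}[1]{\medskip\noindent\underline{\defi{#1}}.}

\title{The degree of irrationality of geometrically rational surfaces}
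\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the degree of irrationality of every smooth projective geometrically rational surface over every field. For a nonrational surface it is the larger of $2$ and the least degree of a closed point, with one exception: a minimal conic bundle with at least eight singular fibres over a pointless conic has degree of irrationality $4$, even when it has quadratic points. The exception occurs over every global field and every nonarchimedean local field.
\end{abstract}

\maketitle

\section{Introduction}

The \defi{degree of irrationality} $\irr_k X$ of a variety $X$ over a field $k$ is the least index in $k(X)$ of a purely transcendental extension of $k$. Logan, V\'arilly-Alvarado and Zureick-Brown \cite[Theorem~1.1]{LVZ} proved that a del Pezzo surface has $\irr_k X\in\{1,2,3,4,6\}$, and they tabulated the values that occur in each degree. Their lower bounds come from two sources: the surface may fail to be rational, and it may lack points of small degree.

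We determine $\irr_k X$ for all geometrically rational surfaces. Such a surface is $k$-birational to a del Pezzo surface or to a standard (that is, relatively minimal) conic bundle over a conic. The two obstructions above turn out to account for everything outside one family. Write $d_X$ for the least degree of a closed point of $X$.

\begin{theorem}\label{thm:main}
Let $k$ be any field and let $X$ be a smooth projective geometrically rational surface over $k$ that is not $k$-rational. Let $X_0$ be any del Pezzo surface or standard conic bundle that is $k$-birational to $X$. Then
\[
\irr_k X=
\begin{cases}
4 & \text{if $X_0$ is a conic bundle over a conic with no $k$-point and $K_{X_0}^2\le 0$,}\\
\max\{2,d_X\} & \text{otherwise.}
\end{cases}
\]
\end{theorem}

The field may be imperfect, and inseparable maps and points are allowed. The condition $K_{X_0}^2\le0$ says that there are at least eight singular geometric fibres. The first case cannot be absorbed into the second.

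\begin{corollary}\label{cor:examples}
Over every global field and every nonarchimedean local field there are geometrically rational surfaces with $d_X=2$ and $\irr_k X=4$. Over $\Q$ or $\Q_2$, one example is a smooth projective model of
\begin{equation}\label{eq:example}
u^2+v^2+1=0,\qquad x^2+y^2=(u^2-1)(u^2-4).
\end{equation}
Over a nonarchimedean local field the degrees of irrationality of geometrically rational surfaces are $1,2,3,4$.
\end{corollary}

In contrast, no del Pezzo surface over a local field has degree of irrationality $4$ \cite[Table~1]{LVZ}. In \S\ref{sec:further} we also treat conic bundles over a curve of arbitrary genus and gonality $\gamma$, and show that $\irr_k X=2\gamma$ once there are at least $16\gamma-8$ singular fibres.

\subsection{Related work}
For del Pezzo surfaces the formula $\irr_kX=\max\{2,d_X\}$ can be read off from the degree-by-degree analysis of \cite{LVZ}, except for surfaces of degree $8$ with an inseparable quadratic point, where it is proved only generically. (For a product of two conics this gap can also be closed with Draxl's theorem on quaternion algebras; see \cite{Lam}.) We treat all pointless del Pezzo surfaces of Picard rank one at once. The argument combines the projections used in \cite{LVZ} with residual intersections, a classical device found for instance in \cite{Coray}.

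The problem for conic bundles is raised in \cite[\S4.1]{LVZ}. There the bound $\irr_kX\le4$ is easy, and the issue is to decide between $2$ and $4$. We rule out separable double covers using Iskovskikh's theorem \cite{Isk67} that birational self-maps preserve the fibration when $K_X^2\le0$, whose short proof we include. Quotients of rational conic bundles are studied by Trepalin \cite{Trepalin}, and maps of degree two in the opposite direction, from $\PP^2$ to a real surface, in \cite{HTT}.

Most of our work goes into inseparable double covers. These give no involution, and the quotient need not inherit a conic bundle structure. We use the standard description of such covers \cite[Chapter~0]{CD} and resolve them by blowing up, as in Hirokado's work on vector fields in characteristic two \cite{Hirokado}.

\subsection{Notation}
Unless stated otherwise, surfaces, conics and base curves are smooth, projective and geometrically integral. We fix an algebraic closure $\kbar$ of $k$, with separable closure $k^s$, and put $G=\Aut(\kbar/k)$ and $\Xbar=X_{\kbar}$. \defi{Invariant} means $G$-invariant, and \defi{pointless} means without $k$-points. The Picard number $\rho(X)$ is the rank of the invariant part of the N\'eron--Severi group of $\Xbar$. The length of a finite $k$-scheme is its degree over $k$.

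\section{Preliminaries}

\subsection{Degree of Irrationality}

\begin{lemma}\label{lem:basics}
Let $X$ be a surface over $k$.
\begin{enumerate}
\item Both $\irr_kX$ and $d_X$ are $k$-birational invariants.
\item If $k$ is infinite, then $X$ has an effective $0$-cycle of degree $\irr_kX$. In particular $d_X\le\irr_kX$.
\item If $X$ maps to a curve $C$ with generic fibre a conic, then $\irr_kX\le2\irr_kC$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d_X$, part (1) is the Lang--Nishimura theorem \cite[Theorem~3.6.11]{Poonen}. A dominant map $X\dashrightarrow\PP^2_k$ is finite and flat over a dense open set, and the fibre over a $k$-point of that set gives (2). For (3), the field $k(X)$ is a quadratic extension of $k(C)(t)$.
\end{proof}

Let $P\in X$ be a closed point and let $x,y$ generate the maximal ideal $\mathfrak m_P$ of $\OO_{X,P}$. For $j\ge0$ let $\Sigma_j\subset X$ be the subscheme supported at $P$ with ideal $(y,x^j)$. It has length $j\deg P$, and $\Sigma_0$ is empty. Projecting from these subschemes avoids all questions of separability and general position.

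\begin{lemma}\label{lem:projection}
Let $X$ be a geometrically rational surface over an infinite field with $n=K_X^2>0$. Let $\Sigma\subset X$ be a finite subscheme whose ideal $I_\Sigma$ is locally generated by two elements. Put $d=n-\operatorname{length}\Sigma$ and $V=\HH^0(X,I_\Sigma(-K_X))$. Then $\dim V\ge d+1$. If moreover $d\ge2$, $d\mid n$, and $V$ has no fixed curve, then $\irr_kX\le d$.
\end{lemma}

\begin{proof}
Riemann--Roch gives $h^0(-K_X)\ge n+1$, whence the first claim.

Suppose that the image of the map defined by $V$ is a curve. Over $\kbar$ this curve is rational, so $V_{\kbar}\subset\Sym^eU$ for a pencil $U\subset\HH^0(\Xbar,D)$ without fixed curves, where $eD\sim-K_X$ and $e\ge d\ge2$. Then $\Xbar$ has no $(-1)$-curve, so $(n,e)$ is $(8,2)$ or $(9,3)$. Since $d\mid n$ we get $d=e$ and $V_{\kbar}=\Sym^eU$. The base ideal $J$ of $U$ is locally generated by a regular sequence, so the base ideal $J^e$ of $V_{\kbar}$ has colength $\binom{e+1}{2}D^2=6=n-d$. Hence $J^e$ is the ideal of $\Sigma_{\kbar}$. This is impossible, since $J^e$ needs $e+1\ge3$ generators at a base point.

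So the image is a surface, and a general three-dimensional subspace of $V$ defines a dominant map to $\PP^2_k$ with finite base locus. Two general members of this net meet in a scheme of length $n$ containing $\Sigma$. The part outside the base locus is a general fibre of the map, and it has length at most $d$.
\end{proof}

\subsection{Background Material on Conic Bundles}

\subsubsection{Minimal models}
A \defi{standard conic bundle} is a surface $X$ with $\rho(X)=2$ and a morphism $\pi\colon X\to C$ to a curve whose generic fibre is a conic. We write $F$ for the numerical class of a geometric fibre and $r$ for the number of singular geometric fibres.

We use the following basic facts (see \cite[Theorem~3]{Isk79}). Each singular geometric fibre consists of two $(-1)$-curves that meet transversally, are defined over $k^s$, and are interchanged by some element of $G$. Thus singular fibres lie over points of $C(k^s)$, and the fibres over closed points of $C$ are integral. If $r>0$, then $D\cdot F$ is even for every invariant divisor class $D$. Finally $K_{X/C}^2=-r$. When $C$ is a conic we have $K_X^2=8-r$ and $c_2(X)=4+r$.

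Given a separable closed point of $X$ whose geometric points lie on distinct smooth fibres, we may blow it up and contract the strict transforms of those fibres. This \defi{elementary transformation} gives a standard conic bundle with the same generic fibre and the same singular fibres. If $k$ is perfect, every conic over $k(C)$ is the generic fibre of a standard conic bundle.

\begin{theorem}\label{thm:isk}
Let $X$ be a geometrically rational surface over $k$.
\begin{enumerate}
\item \cite[Theorem~1]{Isk79} If $X$ is minimal, it is a del Pezzo surface with $\Pic X\cong\Z$ or a standard conic bundle over a conic.
\item \cite[\S4]{Isk96} If $k$ is perfect and $X$ is minimal and $k$-rational, then $K_X^2\ge5$.
\item \cite[\S27]{Manin} If $k$ is finite, then $X(k)\ne\emptyset$.\qed
\end{enumerate}
\end{theorem}

\subsubsection{An intersection formula}
The next lemma is a form of the Noether--Fano computation behind \cite{Isk67}. We use the same symbol for a class and its pullback to a blow-up.

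\begin{lemma}\label{lem:formula}
Let $X\to C$ be a standard conic bundle. Let $\Xt\to\Xbar$ be a composite of $N\ge0$ point blow-ups, with total exceptional classes $E_1,\dots,E_N$. Let $D$ be a divisor class on $\Xt$ whose pushforward to $\Xbar$ is invariant, and put $s=D\cdot F$ and $a_i=D\cdot E_i$. Then
\begin{equation}\label{eq:relative}
D^2+s\,K_{\Xt/C}\cdot D=\frac r4s^2+\sum_i a_i(s-a_i).
\end{equation}
If $C$ is a conic, this reads
\begin{equation}\label{eq:absolute}
D^2+s\,K_{\Xt}\cdot D=\frac{r-8}4s^2+\sum_i a_i(s-a_i).
\end{equation}
If $D$ is nef, then $a_i(s-a_i)\ge0$ for all $i$.
\end{lemma}

\begin{proof}
The invariant classes on $\Xbar$ are spanned over $\Q$ by $K_{X/C}$ and $F$. Hence
\[
D+\tfrac s2K_{\Xt/C}\equiv bF+\sum_i\left(\tfrac s2-a_i\right)E_i
\]
for some $b\in\Q$. Squaring and using $K_{\Xt/C}^2=-r-N$ gives \eqref{eq:relative}. For a conic we have $K_{\Xt/C}\equiv K_{\Xt}+2F$. The last claim holds because $E_i$ and $F-E_i$ are represented by effective divisors.
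\end{proof}

We record a well-known consequence of Theorem~\ref{thm:isk}(2).

\begin{corollary}\label{cor:three}
Over a perfect field, a $k$-rational standard conic bundle has $r\le3$.
\end{corollary}

\begin{proof}
If $r\ge4$, the surface is not minimal, so it contains an orbit of $e$ disjoint $(-1)$-curves. Let $D$ be their sum and write $D\cdot F=2a$. Then \eqref{eq:absolute} gives $e(2a+1)=(8-r)a^2$. So $a\ge1$, and $2a+1$ divides $8-r\in\{1,2,3,4\}$. This forces $r=5$ and $a=e=1$. Contracting $D$ gives a surface with $\rho=1$ and $K^2=4$, which contradicts Theorem~\ref{thm:isk}(2).
\end{proof}

\subsubsection{Fibres above a singular fibre}

\begin{lemma}\label{lem:even}
Let $X\to C$ be a standard conic bundle over a perfect field, and let $\sigma\in G$ interchange the components $A,A'$ of the fibre over $c\in C(\kbar)$. Let $Y\to C$ be a possibly singular surface with a dominant rational map $Y\dashrightarrow X$ over $C$. Let $\Theta$ be a component of the fibre of $\overline Y$ over $c$, with $\overline Y$ smooth at its generic point. If $\sigma\Theta=\Theta$, then $\Theta$ has even multiplicity in the fibre.
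\end{lemma}

\begin{proof}
The map is defined at the generic point of $\Theta$. The multiplicity is the sum of the orders along $\Theta$ of the pullbacks of $A$ and $A'$. Applying $\sigma$ shows that these two orders are equal.
\end{proof}

\subsection{Inseparable Double Covers}\label{ss:insep}
In this subsection $k$ is perfect of characteristic $2$. Let $S$ be a surface, let $f\in k(S)$ be a nonsquare, and let $\phi\colon Y\to S$ be the normalization of $S$ in $k(S)(\sqrt f)$.

Since $Y$ is Cohen--Macaulay, $\phi$ is flat. So locally $\phi_*\OO_Y=\OO_S\oplus\OO_Sw$, where $w=a+b\sqrt f$ with $a,b\in k(S)$, and $h=w^2$ is regular on $S$. The singular points of $Y$ lie exactly over the zeros of $dh=b^2\,df$, and these zeros are isolated because $Y$ is normal. Therefore the divisor of $df$ is $-2M_S$, where $M_S$ is locally $\divv b$, and
\begin{equation}\label{eq:quotient}
\phi_*\OO_Y/\OO_S\cong\OO_S(-M_S).
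\end{equation}
The forms $dh$ glue to a section $\alpha$ of $\Omega^1_S(2M_S)$ whose zero scheme has length
\begin{equation}\label{eq:length}
\ell(S)=c_2(S)+2K_S\cdot M_S+4M_S^2\ge0,
\end{equation}
and $Y$ is smooth if and only if $\ell(S)=0$. For $p\in S(\kbar)$ put
\[
m_p=1+\ord_p\alpha,\qquad \mu_p=\lfloor m_p/2\rfloor.
\]
Thus $\alpha$ vanishes at $p$ exactly when $\mu_p\ge1$.

\begin{lemma}\label{lem:blowup}
Let $S'$ be the blow-up of $\overline S$ at a point $p$, with exceptional curve $E$.
\begin{enumerate}
\item We have $M_{S'}=M_S-\mu_pE$ and $\ell(S')=\ell(S)-q(\mu_p)$, where $q(t)=4t^2-2t-1$.
\item If $m_p\le2j$ for an integer $j$, then $m_{p'}\le2j$ for all $p'\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $h$ into homogeneous parts in local coordinates $x,y$ at $p$. Then $m=m_p$ is the degree of the first part that is not a square. After subtracting a square we may assume $h=h_m+h_{m+1}+\cdots$. In the chart $y=xt$ write $h=x^{2\mu_p}h'$, so that $dh=x^{2\mu_p}dh'$. The other chart is symmetric.

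If $m$ is even, the restriction of $\partial h'/\partial t$ to $E$ is the derivative of $h_m(1,t)$, a nonzero polynomial of degree at most $m-2$. If $m$ is odd, the restriction of $\partial h'/\partial x$ to $E$ is $h_m(1,t)$, a nonzero polynomial of degree at most $m$. In both cases $dh'$ does not vanish along $E$. This gives the formula for $M_{S'}$, and the one for $\ell(S')$ follows from \eqref{eq:length}. It also gives $m_{p'}\le m-1$ for $m$ even and $m_{p'}\le m+1$ for $m$ odd, which proves (2).
\end{proof}

Since $q(t)>0$ for $t\ge1$, repeatedly blowing up the zeros of $\alpha$ ends with a surface over $k$ on which $\ell=0$. Its double cover is smooth.

\section{Proof of Theorem~\ref{thm:main}}

If $X_0$ is a del Pezzo surface, contract it to a minimal surface, which still has $K^2>0$. By Lemma~\ref{lem:basics}(1) and Theorem~\ref{thm:isk}(1), we may then assume that $X=X_0$ is a del Pezzo surface with $\Pic X\cong\Z$ or a standard conic bundle over a conic. If $X$ is pointless then $k$ is infinite, by Theorem~\ref{thm:isk}(3). Since $X$ is not rational, Lemma~\ref{lem:basics}(2) now gives
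\[
\irr_kX\ge\max\{2,d_X\}
\]
in all cases. We treat del Pezzo surfaces first, and then conic bundles by increasing number of singular fibres.

\heading{Del Pezzo surfaces with a rational point}
We must show that $\irr_kX\le2$. This is in \cite[\S3]{LVZ}, and we recall the reasons. A del Pezzo surface of degree at least $5$ with a $k$-point is rational (see \cite[\S9.4]{Poonen}), so $K_X^2\le4$. In degrees $1$ and $2$ the surface is a double cover of $\PP(1,1,2)$ and of $\PP^2$, respectively. In degree $3$ we project from the point. In degree $4$ the point lies on at most two lines, and their sum is an invariant class. Invariant classes are multiples of $K_X$, so the point lies on no line. Blowing it up gives a smooth cubic surface with a $k$-point.

\heading{Pointless del Pezzo surfaces}
If $K_X$ does not generate $\Pic X$, then $X$ is a quadric in $\PP^3_k$ and $\irr_kX=d_X=2$. Otherwise every member of $|-K_X|$ defined over $k$ is integral.

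Put $n=K_X^2$, take a closed point $P$ of degree $d_X\ge2$, and let $j\ge0$ be maximal with $jd_X<n$. By Lemma~\ref{lem:projection}, there are two distinct anticanonical curves containing $\Sigma_j$. They meet in a finite scheme of length $n$. Subtracting the cycle of $\Sigma_j$ leaves an effective $0$-cycle of degree $n-jd_X$, which lies between $1$ and $d_X$. Hence $n-jd_X=d_X$. Lemma~\ref{lem:projection} now applies with $d=d_X$ and gives $\irr_kX\le d_X$.

\heading{Conic bundles over $\PP^1$}
Here $\irr_kX\le2$ by Lemma~\ref{lem:basics}(3), so the lower bound is attained.

\medskip
It remains to treat a standard conic bundle $\pi\colon X\to C$ over a pointless conic. All closed points of $C$, and hence of $X$, have even degree. So $r$ is even, and Lemma~\ref{lem:basics} shows that $d_X$ and $\irr_kX$ lie in $\{2,4\}$.

\heading{Pointless base, at most six singular fibres}
If $d_X=4$ there is nothing to prove. So let $P$ be a point of degree $2$. We show that $\irr_kX=2$.

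If $\pi$ has a section, then $X$ is birational to $C\times\PP^1$ and we are done. Otherwise the Picard group of the generic fibre is generated by its canonical class, so
\[
\Pic X=\Z K_X\oplus\Z\Phi,\qquad \Phi=-\pi^*K_C\equiv2F.
\]

\begin{lemma}\label{lem:B}
Let $B\sim-K_X-a\Phi$ be an effective divisor on $X$ with $a\ge1$. Then $a=1$, $B^2=-r$, and $B$ is isomorphic over $C$ to $C_L$ for a quadratic extension $L/k$.
\end{lemma}

\begin{proof}
The horizontal part $B_0$ of $B$ is integral, since $\pi$ has no section. Its class is $-K_X-a_0\Phi$ with $a_0\ge a$. Adjunction gives $\chi(\OO_{B_0})=2a_0$, so the field $L=\HH^0(\OO_{B_0})$ has degree at least $2a_0$ over $k$. The map $B_0\to C$ has degree $2$ and factors through $C_L$. Hence $[L:k]=2$, $a_0=a=1$ and $B=B_0$. The finite birational map $B\to C_L$ is an isomorphism, and $B^2=K_X^2-8=-r$.
\end{proof}

If such a $B$ exists and $C(L)\neq\emptyset$, then $X_L\to C_L\cong\PP^1_L$ has a section. In that case $X_L$ is rational, and the closed points of $X$ with residue field $L$ are dense.

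Take $\Sigma=\Sigma_{3-r/2}$ at $P$, of length $K_X^2-2$, and let $V=\HH^0(I_\Sigma(-K_X))$. By Lemma~\ref{lem:projection} we have $\dim V\ge3$, and it suffices to arrange that $V$ has no fixed curve.

Suppose that $V$ has fixed part $R\ne0$, and let $D$ be the class of its moving part. Since $R\cdot F$ and $D\cdot F$ are even and nonnegative with sum $2$, one of $R,D$ is vertical. By Lemma~\ref{lem:B}, their classes are $\Phi$ and $-K_X-\Phi$ in some order. As $D^2\ge0$, we get $D^2=0$. So the moving part has no base points, and $\Sigma\subset R$. A fixed curve therefore implies:
\begin{itemize}
\item[$(*)$] $\Sigma$ lies on a member of $|-K_X-\Phi|$, or $r=0$ and $\Sigma$ lies on a member of $|\Phi|$.
\end{itemize}
We show that $(*)$ can be avoided.

\emph{Case $r=0$.} The members of both systems are regular integral curves of self-intersection $0$. So at most one member of each passes through $P$. Choose the parameter $y$ so that, modulo $\mathfrak m_P^2$, it is proportional to the equation of neither. Then neither equation lies in $(y,x^3)$.

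\emph{Case $r=2$ or $4$.} The system $|-K_X-\Phi|$ has at most one member $B\cong C_L$, since $B^2<0$. As $\Sigma\neq\emptyset$, it suffices to have $P\notin B$. If $P\in B$, then $P$ has residue field $L$ and $C(L)\ne\emptyset$. By density we may then replace $P$ by a point of degree $2$ outside $B$.

\emph{Case $r=6$.} Now $\Sigma=\emptyset$, and we need $|-K_X-\Phi|$ to be empty. Suppose that it has a member $B\cong C_L$. The extension $L/k$ is separable, since otherwise $B_{\kbar}$ would be twice an invariant section. The line bundle $\OO_B(B)$ has degree $-3$ over $L$, so $C(L)\neq\emptyset$.

Choose a point with residue field $L$ outside $B$ and the singular fibres. Its two geometric points lie on distinct fibres, because $C$ is pointless. Let $X'$ be the elementary transformation at this point. The transform $B'$ of $B$ is integral with $B'^2=-6+2\cdot4=2$, so it is nef. Writing $B'\sim-K_{X'}+a\Phi$ gives $2+8a=2$, so $a=0$. Then $B'\cdot(-K_{X'}-\Phi)=-2$, and $|-K_{X'}-\Phi|$ is empty. We replace $X$ by $X'$.

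\heading{Pointless base, at least eight singular fibres}
We must show that $\irr_kX\neq2$. Over the perfect closure the base may acquire points, so we prove a statement that does not assume it to be pointless.

\begin{proposition}\label{prop:key}
Let $k$ be perfect and let $\pi\colon X\to C$ be a standard conic bundle over a conic, with $r\ge8$. If $\car k=2$, assume that $r$ is even and that no singular fibre lies over a $k$-point. Then every subfield $\mathcal K\subset k(X)$ of index $2$ that is purely transcendental over $k$ contains $k(C)$.
\end{proposition}

Granting this, suppose that $C$ is pointless over an arbitrary field $k$, that $r\ge8$, and that $\mathcal K\subset k(X)$ is purely transcendental of index $2$. Let $k'$ be the perfect closure of $k$. The conic bundle $X_{k'}$ is still standard, and $r$ is even. Its singular fibres lie over points of $C(k^s)$, and none of these is defined over $k'$, since $k^s\cap k'=k$. The proposition gives
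\[
k(C)\subset(\mathcal K\otimes_kk')\cap k(X)=\mathcal K.
\]
So there is a rational map $\PP^2_k\dashrightarrow C$, and $C(k)\neq\emptyset$, a contradiction.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that $k(C)\not\subset\mathcal K$.

\smallskip
(1) \emph{The extension $k(X)/\mathcal K$ is separable.}
Let $\iota$ be the corresponding birational involution. Resolve $\pi\circ\iota$ by point blow-ups $\Xt\to\Xbar$, and let $D$ be its fibre class. Then $D$ is nef with invariant pushforward, $D^2=0$, and $K_{\Xt}\cdot D=-2$. By \eqref{eq:absolute} we have $-2D\cdot F\ge0$, so $D\cdot F=0$. Thus $\iota(k(C))$ is algebraic over $k(C)$, hence equal to it.

By assumption $\iota$ acts nontrivially on $k(C)$. Its fixed field is the function field of a conic $C'$, and Galois descent gives $k(X)=\mathcal K\otimes_{k(C')}k(C)$. Since $k(C)/k(C')$ is separable, $\mathcal K$ is the function field of a conic over $k(C')$. Let $Y\to C'$ be a standard conic bundle with this generic fibre.

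The surface $Y$ is $k$-rational, so it has at most three singular geometric fibres by Corollary~\ref{cor:three}. Then $Y\times_{C'}C$ has at most six, and it is birational to $X$ over $C$. By Lemma~\ref{lem:even}, the fibre of $X$ is smooth wherever the fibre of $Y\times_{C'}C$ is. So $r\le6$, a contradiction.

\smallskip
(2) \emph{The extension $k(X)/\mathcal K$ is inseparable.}
Now $\car k=2$ and $k(X)^2\subset\mathcal K\subset k(X)$, with both steps of degree $2$. Taking square roots, $\mathcal K^{1/2}=k(X)(\sqrt f)$ for a nonsquare $f\in k(X)$. This field is purely transcendental over $k$, since $k$ is perfect.

We use the notation of \S\ref{ss:insep}. The divisor $M_X$ is invariant, so $M_X\cdot F=2\mu$ for an integer $\mu$. This integer is unchanged by elementary transformations, and we subdivide according to its value.

\smallskip
\emph{Case 1: $\mu\le0$.} On a smooth fibre, the image of $\alpha$ in $\Omega^1_F(2M_X)$ is a section of a line bundle of degree $4\mu-2<0$, so it vanishes. Hence $df\wedge du=0$, where $u\in k(C)$ is a nonsquare. As $u$ remains a nonsquare in $k(X)$, this means that $f\in k(X)^2(u)$. So $\mathcal K^{1/2}=k(X)(\sqrt u)$, which contains $k(C)(\sqrt u)=k(C)^{1/2}$. This contradicts $k(C)\not\subset\mathcal K$.

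\smallskip
\emph{Case 2: $\mu=1$.} By \eqref{eq:quotient}, the generic fibre over $C$ of the double cover of $X$ is a regular curve with $h^0(\OO)=h^1(\OO)=1$. So $\mathcal K^{1/2}$ is the function field of a relatively minimal genus one fibration $Y\to C$. A relatively minimal genus one fibration on a rational surface over $\kbar$, elliptic or quasi-elliptic, has $K^2=0$, Picard number $10$, and at most one multiple fibre \cite[Chapter~V, \S6]{CD}. A multiple fibre of $\overline Y$ therefore lies over a $k$-point.

Let $c$ be one of the $r$ points under the singular fibres of $X$, and let $\sigma_c\in G$ interchange the components of the fibre of $X$ there. By hypothesis $c$ is not a $k$-point, so the fibre $Y_c$ is not multiple. By Lemma~\ref{lem:even}, $\sigma_c$ must move some component of $Y_c$. In particular $Y_c$ is reducible.

By Zariski's lemma, a fibre with $j$ components contributes $j-1$ to $\rho(\overline Y)-2=8$. Hence $r=8$, and each $Y_c$ has exactly two components $A_c,A_c'$, interchanged by $\sigma_c$. They are $(-2)$-curves of multiplicity one, so $A_c\cdot A_c'=2$. The eight classes $\delta_c=A_c-A_c'$ are pairwise orthogonal with $\delta_c^2=-8$. Since $\sigma_c\delta_c=-\delta_c$, they are orthogonal to all invariant classes. Thus $\rho(Y)=2$, and the $\delta_c$ span the orthogonal complement of the invariant classes over $\Q$.

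By Theorem~\ref{thm:isk}(2), $Y$ is not minimal, so it contains an orbit $\Gamma_1,\dots,\Gamma_e$ of disjoint $(-1)$-curves. Contracting it gives a surface with $\rho=1$ and $K^2=e$, so $e\ge5$ by the same theorem. The class $v=\Gamma_1-\frac1e\sum_i\Gamma_i$ is orthogonal to the invariant classes, and $v^2=-1+1/e$. Expanding $v$ in the $\delta_c$ gives
\[
\sum_c(\Gamma_1\cdot\delta_c)^2=8-\frac8e .
\]
The eight integers $\Gamma_1\cdot\delta_c$ all have the parity of the degree of $\Gamma_1$ over $C$, so the left side is divisible by $4$. The right side lies strictly between $6$ and $8$, a contradiction.

\smallskip
\emph{Case 3: $\mu\ge2$.} We first choose a good model, then show that two blow-ups resolve the cover, and finally contradict its rationality.

Among the surfaces obtained from $X$ by elementary transformations, choose one with $\ell$ minimal and call it $X$ again. We claim that
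\begin{equation}\label{eq:multiplicity}
m_p\le2\mu+2\qquad\text{for all }p\in X(\kbar).
\end{equation}
Let $R$ be a component of a geometric fibre. The restriction of $\alpha$ to $R$ is a nonzero section of the middle term of
\[
0\to\OO_R(2M_X-R)\to\Omega^1_{\Xbar}(2M_X)|_R\to\Omega^1_R(2M_X)\to0 .
\]
The outer terms have degrees $2M_X\cdot R-R^2$ and $2M_X\cdot R-2$. Hence $\sum_{p\in R}\ord_p\alpha$ is at most $2\mu+1$ if $R$ is a $(-1)$-curve, and at most $4\mu$ if $R$ is a smooth fibre.

A point $p$ violating \eqref{eq:multiplicity} has $\ord_p\alpha\ge2\mu+2$. So its conjugates lie on distinct smooth fibres, and we may perform the elementary transformation at its orbit. By Lemma~\ref{lem:blowup}(1), the strict transform of the fibre through $p$ is contracted to a point $p'$ with $\mu_{p'}=2\mu-\mu_p$. Since $\mu_p>\mu$, each conjugate of $p$ lowers $\ell$ by
\[
q(\mu_p)-q(2\mu-\mu_p)=(2\mu_p-2\mu)(8\mu-2)>0 .
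\]
This contradicts minimality and proves \eqref{eq:multiplicity}.

Now blow up zeros of $\alpha$ until none remain. Let $\Xt$ be the resulting surface over $k$, and let $N$ be the number of geometric points blown up, including infinitely near ones. The double cover $\phi\colon Y\to\Xt$ is smooth and $k$-rational. By Lemma~\ref{lem:blowup} and \eqref{eq:multiplicity},
\[
M:=M_{\Xt}=M_X-\sum_{i=1}^N\mu_iE_i,\qquad 1\le\mu_i\le\mu+1\le2\mu-1 .
\]
From $\chi(\OO_Y)=1$, \eqref{eq:quotient} and Riemann--Roch we get $M^2+K_{\Xt}\cdot M=-2$. From $\ell(\Xt)=0$ and $c_2(\Xt)=4+r+N$ we then get $2K_{\Xt}\cdot M=r+N-4$. Substituting both into \eqref{eq:absolute}, with $D=M$ and $s=2\mu$, gives
\begin{equation}\label{eq:count}
8(\mu-1)=(r-8)(2\mu^2-2\mu+1)+\sum_{i=1}^Nt_i,\qquad t_i=2\mu_i(2\mu-\mu_i)-(2\mu-1).
\end{equation}
Each $t_i$ is odd and at least $2\mu-1$. Since
\[
2(2\mu^2-2\mu+1)-8(\mu-1)=(2\mu-3)^2+1>0,
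\]
we have $r<10$, and so $r=8$ because $r$ is even. Then \eqref{eq:count} shows that $N$ is even and $0<N<4$, so $N=2$. Moreover $t_1\ne t_2$, as $t_1+t_2$ is divisible by $4$. Thus $\mu_1\neq\mu_2$, and both $E_1$ and $E_2$ are invariant.

The map $\phi$ is finite and purely inseparable of degree $2$. So $\phi^*$ is an equivariant isomorphism of geometric Picard groups tensored with $\Q$, and it doubles intersection numbers. Therefore $\rho(\overline Y)=12$, $K_Y^2=-2$ and $\rho(Y)=4$. We can thus reach a minimal surface from $Y$ by contracting at most three orbits of disjoint $(-1)$-curves in succession.

Consider one of these orbits, of size $e$. Let $\xi$ be $1/e$ times the pullback of its sum to $Y$. Then $\xi$ is invariant, $\xi^2=-1/e$, and $\xi$ has integral intersection with every invariant divisor class. Write
\[
\xi=\phi^*(-aK_X+bF+c_1E_1+c_2E_2),\qquad a,b,c_1,c_2\in\Q .
\]
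Since $K_X^2=0$, intersecting with the pullbacks of $F$, $K_X$, $E_1$ and $E_2$ shows that $4a$, $4b$, $2c_1$ and $2c_2$ are integers. Hence
\[
-\frac2e=2\xi^2=(4a)(4b)-(2c_1)^2-(2c_2)^2\in\Z ,
\]
and $e\le2$. The minimal surface therefore has $K^2\le-2+3\cdot2=4$. This contradicts Theorem~\ref{thm:isk}(2).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Let $C$ be a pointless conic over $k$. It is split by at least two separable quadratic extensions. Over a nonarchimedean local field every quadratic extension splits it. Over a global field it suffices that the finitely many places where $C$ has no local point do not split in the extension.

Fix one such extension $L$, with norm form $Q(x,y)$, and an integer $j\ge2$. Let $\Delta$ be a sum of $2j$ distinct closed points of $C$ whose residue fields are separable quadratic extensions other than $L$. Then $\Delta$ is the divisor of a section $g$ of $\mathcal A^{\otimes2}$, where $\mathcal A=\OO_C(-jK_C)$. The equation
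\[
Q(x,y)=g\,z^2,
\]
with $x,y$ taking values in $\mathcal A$ and $z$ in $\OO_C$, defines a surface $X$ in a $\PP^2$-bundle over $C$.

Over $L$ the equation takes the form $xy=gz^2$. So $X$ is smooth, and it has $4j\ge8$ singular geometric fibres, lying over $\Delta$. The components of each are conjugate, because the residue fields of $\Delta$ do not contain $L$. Thus $X$ is a standard conic bundle, and $\irr_kX=4$. On the other hand $X_L\to C_L\cong\PP^1_L$ has a section, so $d_X=2$.

The surface \eqref{eq:example} is the case $L=k(\sqrt{-1})$, $j=2$. The residue fields of $\Delta$ are $k(\sqrt{-2})$ and $k(\sqrt{-5})$, which differ from $L$ because $2$ and $5$ are not squares in $\Q_2$.

Finally, over a nonarchimedean local field del Pezzo surfaces give the values $1,2,3$ \cite[Table~1]{LVZ}, and conic bundles over conics give values at most $4$.
\end{proof}

Table~\ref{table} collects the cases of the proof. For $r=2$ we have used that the two singular points of the fibres form a closed point of degree $2$. For $r=6$ we have used that the argument above needed no point $P$.

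\begin{table}[ht]
\centering
\begin{tabular}{lc}
\toprule
\textbf{Birational model} & $\irr_kX$\\
\midrule
del Pezzo surface & $\max\{2,d_X\}$\\
standard conic bundle over $\PP^1$ & $2$\\
standard conic bundle over a pointless conic, $r=0$ or $4$ & $d_X$\\
standard conic bundle over a pointless conic, $r=2$ or $6$ & $2$\\
standard conic bundle over a pointless conic, $r\ge8$ & $4$\\
\bottomrule
\end{tabular}
\medskip
\caption{Nonrational geometrically rational surfaces over an arbitrary field.}
\label{table}
\end{table}

\section{Further results and questions}\label{sec:further}

\subsection{Bases of Higher Genus}
The first case of Theorem~\ref{thm:main} says that the bound $\irr_kX\le2\irr_kC$ is attained when there are enough singular fibres. This persists over any base curve. The proof combines Lemma~\ref{lem:formula} with the adjunction argument behind the Castelnuovo--Severi inequality.

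\begin{theorem}\label{thm:genus}
Let $k$ be any field, let $X\to C$ be a standard conic bundle over a curve of any genus, and put $\gamma=\irr_kC$. If $r\ge16\gamma-8$, then $\irr_kX=2\gamma$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basics}(3) it suffices to exclude a dominant map $X\dashrightarrow\PP^2_k$ of degree $n<2\gamma$. Let $W\subset\PP^2\times C$ be the closure of the image of $X$. It is a divisor with $\OO(W)\cong\OO(s)\boxtimes\mathcal A$, where $\deg\mathcal A$ is the degree of $W\to\PP^2$ and so divides $n$. As $W$ is integral and dominates both factors, $s\ge1$ and $h^0(\mathcal A)\ge2$. Hence $\deg\mathcal A\ge\gamma>n/2$. So $\deg\mathcal A=n$, and $X\dashrightarrow W$ is birational.

Resolve this map by point blow-ups $\Xt\to\Xbar$, and let $H$ be the pullback of a line. Then $H$ is nef, $H^2=n$ and $H\cdot F=s$. By adjunction on $W$, the class $K_{\Xt/C}$ is numerically $(s-3)H+nF$, minus an effective conductor divisor, plus a divisor contracted to points of $W$. Therefore $K_{\Xt/C}\cdot H\le2ns-3n$, and \eqref{eq:relative} gives
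\[
\frac r4s^2\le n+s(2ns-3n)<2ns^2 .
\]
So $r<8n\le16\gamma-8$, a contradiction.
\end{proof}

\subsection{The Threshold}
The bound in Theorem~\ref{thm:genus} is not optimal. For a pointless conic it requires $r\ge24$, whereas Table~\ref{table} shows that the exact threshold is $r\ge8$. We do not know the exact threshold when the base has positive genus.

\end{document}
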